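\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{examples}{Examples}[section]

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}

\begin{document}

\title[Renormalized magnetic energies]{Renormalized magnetic energies for symmetric diffusions in rough random fields}
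\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a symmetric diffusion on a compact metric space and a Gaussian magnetic potential that is too rough to be a square integrable $1$-form. We prove that the approximating magnetic Hamiltonians converge almost surely in the norm resolvent sense, once suitable deterministic electric potentials are added. No smooth structure is needed. On the flat torus of dimension $d\geq 2$ the result covers potentials of any regularity above $-\min(1,d/4)$, and in particular the white noise magnetic field in dimension three. It also covers white noise fields for operators with measurable coefficients and on the Sierpinski gasket and carpet.
\end{abstract}
\maketitle

\section{Introduction}\label{S:Intro}

Let $a$ be a real vector field and $v$ a real function on a Euclidean space or a torus. Under mild conditions the form
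\begin{equation}\label{E:classform}
\cE^{a,v}(f)=\frac12\int|(\nabla+ia)f|^2dx+\int|f|^2v\,dx
\end{equation}
defines a self-adjoint operator $H^{a,v}$, and the Feynman-Kac-It\^o formula
\begin{equation}\label{E:FKI}
e^{-tH^{a,v}}f(x)=\mathbb{E}_x\Big[e^{i\int_0^ta(B_s)\circ dB_s-\int_0^tv(B_s)ds}f(B_t)\Big]
\end{equation}
expresses its semigroup through a Brownian motion $B$, \cite{BHL00, Si79}. The first order calculus of Cipriani and Sauvageot \cite{CS03} makes it possible to replace $B$ by other symmetric Markov processes. Magnetic energies on fractals were studied in \cite{HR16, HT13}, and Hinz \cite{H15} gave versions of (\ref{E:classform}) and (\ref{E:FKI}) for conservative regular Dirichlet forms.

In all these results $a$ is at least locally square integrable, which is what gives the line integral in (\ref{E:FKI}) a finite quadratic variation. The basic random fields violate this condition. If the magnetic field is white noise, that is, if $a$ is the free Euclidean Maxwell field, then $a$ has H\"older regularity just below $0$ in dimension two and just below $-1/2$ in dimension three. As a regularization is removed, the bottom of the spectrum tends to $+\infty$. The question is whether a deterministic electric potential can compensate this divergence.

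Morin and Mouzard \cite{MM21} gave a positive answer for white noise on the flat two-dimensional torus, using paracontrolled calculus. This is the closest earlier result. The same operator enters the construction of the two-dimensional abelian Higgs measure in \cite{BCCKM26}, see also the discussion in \cite{Hs25}. In dimension three, parabolic equations with gauge fields of this roughness were solved on the flat torus by means of regularity structures, \cite{CCHS24}. For rough electric potentials see \cite{AC15, La19, MvZ22}. These constructions use a smooth structure and a list of stochastic objects that grows as the noise gets rougher.

We work with a strongly local Dirichlet form on a compact metric space. Three exponents describe it: the volume exponent $\alpha$, the walk dimension $\beta$ and a H\"older exponent $\gamma_0$ for harmonic functions and cutoff functions. The potential is a Gaussian series $\sum_na_n$, where $a_n$ lives at scale $2^{-n}$ and produces fluxes of order $2^{-n\kappa}$. Our main result, Theorem \ref{T:main}, says in essence that if
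\begin{equation}\label{E:range}
\kappa>0\quad\text{and}\quad\kappa+\min(\kappa,\gamma_0)>\beta-\frac{\alpha}{2},
\end{equation}
then there are deterministic functions $V_N$ such that $H^{a_0+\dots+a_N,V_N}$ converges almost surely in the norm resolvent sense. The semigroups, and with them the path integrals (\ref{E:FKI}), converge in trace norm. We also describe the form domain of the limit and its eigenvalue asymptotics.

On the flat torus the $V_N$ are constants and (\ref{E:range}) reads $\kappa>\max(0,1-d/4)$, see Corollary \ref{C:torus}. Here $\kappa>0$ is subcriticality, and $\kappa>1-d/4$ is the condition under which the variance of $\int|a_0+\dots+a_N|^2dx$ stays bounded. We expect this range to be optimal, but we do not prove that. White noise magnetic fields are admissible for all uniformly elliptic operators with measurable coefficients in dimensions two and three, and on the Sierpinski gasket and carpet, Corollaries \ref{C:torus} and \ref{C:fractal}. Processes with jumps and noncompact spaces are not treated.

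The proof uses no perturbation expansion. We remove the scales one at a time, starting from the finest, by conjugating with complex valued functions. This leads to a class of forms that is stable under the procedure. Each of them is described by a weight, a current and a potential. Only the local averages of the last two can grow too fast. The mean of the current vanishes by time reversal, the mean of the potential is cancelled by the counterterm, and the fluctuations of both are controlled by one energy estimate.

Several ideas are borrowed. Exponential transforms were used for electric noise in \cite{HL15, MvZ22}, and a scale by scale treatment of singular equations appears in \cite{Ku16}. Estimating renormalized quantities through their derivatives with respect to the noise is the method of \cite{HS24, LOTT24}. That divergence free distributions can be form bounded without being square integrable goes back to \cite{MV06}.

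Section \ref{S:Dforms} contains the assumptions on the space, and Section \ref{S:Gauss} the main result and its applications. Sections \ref{S:Res} and \ref{S:States} provide the deterministic estimates. In Section \ref{S:Counter} we define the counterterms, in Section \ref{S:Conc} we compare consecutive cutoffs, and in Section \ref{S:Conv} we pass to the limit.

\section{Dirichlet forms, $1$-forms and multipliers}\label{S:Dforms}

Let $X$ be a compact metric space, $\mu$ a Radon measure with full support, and $(\cE,\cF)$ a strongly local regular Dirichlet form on $L^2(X,\mu)$ with generator $L$, \cite{FOT94}. Functions are complex valued, and elements of $\cF$ are taken quasi-continuous. Let $\cH$ be the space of $L^2$-differential $1$-forms and $\partial:\cF\to\cH$ the derivation, \cite{CS03, H15}. It obeys the Leibniz and chain rules. We write $(\cdot,\cdot)$ for the complex \emph{bilinear} extension of the real scalar product of $\cH$, so that $\cE(f,g)=(\partial f,\partial\bar g)$. The energy measure $\Gamma(a)$ of $a\in\cH$ satisfies $\|fa\|_\cH^2=\int|f|^2d\Gamma(a)$, and $\Gamma(f):=\Gamma(\partial f)$. The mean of $f$ over a ball $B$ is denoted by $f_B$. A function $u\in\cF$ is harmonic in $B$ if $\cE(u,g)=0$ for all $g\in\cF\cap C_c(B)$.

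We assume throughout that there are $\alpha,\beta>0$, $\gamma_0\in(0,\beta]$ and $K\geq1$ such that the following holds for all $x,y\in X$ and $0<s\leq r\leq1$, where $B=B(x,r)$.
\begin{enumerate}
\item[(V)] $K^{-1}r^\alpha\leq\mu(B)\leq Kr^\alpha$.
\item[(P)] $\int_B|f-f_B|^2d\mu\leq Kr^\beta\,\Gamma(f)(B(x,Kr))$ for all $f\in\cF$.
\item[(C)] There is a \emph{cutoff function} $\chi\in\cF\cap C_c(B(x,2r))$ with $0\leq\chi\leq1$ and $\chi=1$ on $B$, independent of $y$ and $s$, such that $\Gamma(\chi)(B(y,s))\leq K(s/r)^{2\gamma_0}s^{\alpha-\beta}$.
\item[(H)] If $u$ is harmonic in $B$ and $s\leq r/K$, then
\[\osc_{B(x,s)}u\leq K(s/r)^{\gamma_0}r^{(\beta-\alpha)/2}\,\Gamma(u)(B)^{1/2}.\]
\end{enumerate}
Conditions of this type are familiar from the theory of sub-Gaussian heat kernel estimates, \cite{BBK06}. The energy measures may be singular with respect to $\mu$.

\begin{examples}\label{Ex:spaces}\mbox{}
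\begin{enumerate}
\item[(i)] Let $X=\mathbb{T}^d=\mathbb{R}^d/2\pi\mathbb{Z}^d$ and $\cE(f)=\frac12\int\nabla\bar f\cdot\mathbf{c}\nabla f\,dx$, where the matrix $\mathbf{c}$ is real, symmetric, measurable, bounded and uniformly elliptic. Then $\alpha=d$ and $\beta=2$, and the theorem of De Giorgi and Nash provides some $\gamma_0>0$. For constant $\mathbf{c}$ we can take $\gamma_0=1$.
\item[(ii)] Let $X\subset\mathbb{R}^2$ be the Sierpinski gasket or the standard Sierpinski carpet, with the form of Brownian motion. Then (V) and (P) hold with $\alpha<2\leq\beta\leq\alpha+1$, and $\cE$ is a resistance form with $R(y,z)\asymp|y-z|^{\beta-\alpha}$ and $R(x,B^c)\asymp r^{\beta-\alpha}$ for small $r$, \cite{Ba98, BB99, Ki12}. We can take $\gamma_0=\beta-\alpha$, as we now check.

The Green function of $B$ satisfies $|g_B(x,y)-g_B(x,z)|\leq R(y,z)$, \cite[Theorem 4.1]{Ki12}. So $e=g_B(x,\cdot)/g_B(x,x)$ oscillates by at most $C(s/r)^{\beta-\alpha}$ on balls of radius $s$. Testing with truncations of $e$ gives $\Gamma(e)(\{t_1\leq e\leq t_2\})=(t_2-t_1)/R(x,B^c)$ for $0\leq t_1\leq t_2\leq1$. Hence $e$ satisfies the bound in (C), and a truncated sum of boundedly many multiples of such functions is a cutoff function. For harmonic $u$ the maximum principle gives $|u-u(x)|\leq(1-e)\osc_{\overline B}u$ on $B$. Since $\beta>\alpha$, telescoping (P) gives $\osc_{\overline B}u\leq Cr^{(\beta-\alpha)/2}\Gamma(u)(B(x,Cr))^{1/2}$, and (H) follows.
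\end{enumerate}
\end{examples}

We fix $\gamma\in(0,\gamma_0)$ and put
\[r_n=2^{-n},\qquad\lambda_n=r_n^{-\beta},\qquad c_n=r_n^{(\alpha-\beta)/2},\qquad\|f\|_{n,B}^2=\Gamma(f)(B)+\lambda_n\int_B|f|^2d\mu .\]
We abbreviate $\|f\|_n=\|f\|_{n,X}$. By $B^*$ we mean a ball concentric with $B$ whose radius is larger by a constant factor. In the lemmas all levels are at least $n_0$, a large number that depends only on the data above.

Let $\cM$ be the space of all $\varphi\in\cF\cap C(X)$ for which
\begin{equation}\label{E:Mnorm}
|\varphi|_n:=\|\varphi\|_\infty+\sup_{m\geq n}\,\sup_{x\in X}\,2^{(m-n)\gamma}c_m^{-1}\,\Gamma(\varphi)(B(x,r_m))^{1/2}
\end{equation}
is finite. These norms are equivalent, and each makes $\cM$ a unital Banach algebra. Let $\cA\subset\cH$ be the space of finite sums $a=\sum_jf_j\partial g_j$ with real $f_j,g_j\in\cM$. Let $|a|_n$ be the infimum of $\sum_j|f_j|_n|g_j|_n$ over all such representations. Then
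\begin{equation}\label{E:Morrey}
\Gamma(a)(B(x,r_m))^{1/2}\leq2^{-(m-n)\gamma}c_m|a|_n,\qquad m\geq n.
\end{equation}

\begin{lemma}\label{L:mult}
Let $m\geq n$ and let $B$ be a ball of radius comparable to $r_m$. For $\varphi\in\cM$, $a\in\cA$ and $f\in\cF$ we have
\[\osc_B\varphi\leq C2^{-(m-n)\gamma}|\varphi|_n\quad\text{and}\quad\int_B|f|^2d\Gamma(a)\leq C4^{-(m-n)\gamma}|a|_n^2\|f\|_{m,B^*}^2.\]
In particular, $\|fa\|_\cH\leq C2^{-(m-n)\gamma}|a|_n\|f\|_m$ and $\|\varphi f\|_m\leq C|\varphi|_n\|f\|_m$.
\end{lemma}

\begin{proof}
Put $f_k(z)=f_{B(z,r_k)}$. By (V) and (P),
\begin{equation}\label{E:tele}
|f_{k+1}(z)-f_k(z)|^2\leq Cc_k^{-2}\,\Gamma(f)(B(z,Kr_k)).
\end{equation}
For $f=\varphi$, summation over $k\geq m$ and one more use of (P) give the first estimate. For the second we may assume that $f$ is continuous. By (\ref{E:tele}), (\ref{E:Morrey}) and Fubini's theorem,
\[\int_B|f_{k+1}-f_k|^2d\Gamma(a)\leq C4^{-(k-n)\gamma}|a|_n^2\,\Gamma(f)(B^*).\]
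Likewise $\int_B|f_m|^2d\Gamma(a)\leq C4^{-(m-n)\gamma}|a|_n^2\lambda_m\int_{B^*}|f|^2d\mu$. Now sum the telescoping series. The global bounds follow by covering and the Leibniz rule.
\end{proof}

Consequently, for $a\in\cA$ and bounded real $v$ the \emph{magnetic energy}
\[\cE^{a,v}(f)=\|(\partial+ia)f\|_\cH^2+\int_X|f|^2v\,d\mu,\qquad f\in\cF,\]
is an infinitesimally small perturbation of $\cE$. It is closed, and we denote its operator by $H^{a,v}$.

Let $X_m$ be a maximal $r_m$-separated set. Normalizing the cutoff functions of the balls $B(x,r_m)$, $x\in X_m$, we obtain a partition of unity $(\chi_{m,x})_x$ with $|\chi_{m,x}|_m\leq C$. Write $x\sim y$ if $\dist(x,y)\leq4r_m$, and put $f_x=f_{B(x,r_m)}$ and $I_mf=\sum_xf_x\chi_{m,x}$. On $B(x,r_m)$ we have $I_mf-f_x=\sum_{y\sim x}(f_y-f_x)\chi_{m,y}$. Therefore (V) and (P) give
\begin{equation}\label{E:interp}
\begin{gathered}
\|I_mf\|_2^2+r_m^\alpha\sum_x|f_x|^2\leq C\|f\|_2^2,\\
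c_m^2\sum_{x\sim y}|f_x-f_y|^2+\cE(I_mf)+\|f-I_mf\|_m^2\leq C\cE(f).
\end{gathered}
\end{equation}

\section{Gaussian potentials and renormalized Hamiltonians}\label{S:Gauss}

Let $\xi=(\xi_1,\xi_2,\dots)$ be independent standard Gaussian variables. Probability and expectation with respect to $\xi$ are denoted by $\bP$ and $\bE$.

\begin{definition}\label{D:Gauss}
A \emph{Gaussian potential of order $\kappa$} is a sequence $(a_n)_{n\geq0}$ of $\cA$-valued linear functions of $\xi$, each depending on finitely many coordinates, such that
\begin{equation}\label{E:G}
\bE|a_n|_n\leq Cr_n^\kappa\quad\text{and}\quad\sum_{x\in X_n}|\chi_{n,x}\,a_n(h)|_n^2\leq Cr_n^{2\kappa}\|h\|_{\ell^2}^2,\quad h\in\ell^2.
\end{equation}
We write $A_N=a_0+\dots+a_N$.
\end{definition}

The second condition limits the correlations between different cells of one level. Different levels need not be independent, and the constant $C$ need not be small.

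\begin{theorem}\label{T:main}
Let $(a_n)_n$ be a Gaussian potential of order $\kappa$, where
\[\kappa>\gamma\quad\text{and}\quad\kappa+\gamma>\beta-\frac\alpha2.\]
Then there are deterministic real functions $V_N\in C(X)$ such that almost surely the following statements hold.
\begin{enumerate}
\item[(i)] The operators $H^{A_N,V_N}$ converge in the norm resolvent sense to a self-adjoint operator $H$ that is bounded below. Its form domain is $\psi\cF$, where $\psi$ is a random continuous function without zeros.
\item[(ii)] For every $t>0$ the operators $e^{-tH^{A_N,V_N}}$ converge to $e^{-tH}$ in trace norm. The eigenvalues satisfy $\lim_{j\to\infty}E_j(H)/E_j(-L)=1$.
\item[(iii)] Statement (i) remains true, with the same $V_N$ and $\psi$, if any $a\in\cA$ is added to $A_N$, and if Dirichlet conditions are imposed outside any open set $U$. In the latter case the form domain is $\psi\cF_U$, where $\cF_U$ is the closure of $\cF\cap C_c(U)$.
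\end{enumerate}
Every isometry of $X$ that preserves $\mu$, $\cE$ and the law of $(a_n)_n$ preserves the functions $V_N$.
\end{theorem}

The proof occupies Sections \ref{S:Res} to \ref{S:Conv}. We first give two applications.

\begin{corollary}\label{C:torus}
In Examples \ref{Ex:spaces} (i) let $d\geq2$, and let $A=\sum_{k\neq0}\hat A(k)e^{ikx}$ be a real, centered, stationary Gaussian vector field with
\[\bE|\hat A(k)|^2\leq C|k|^{2-d-2\kappa}\]
for some $\kappa>0$. Let $A_N$ be the sum over $|k|\leq2^N$.
\begin{enumerate}
\item[(i)] If $\mathbf{c}$ is constant and $\kappa>1-d/4$, then the conclusions of Theorem \ref{T:main} hold with constants $V_N$. In particular, $H^{A_N,0}-E_1(H^{A_N,0})$ converges almost surely in the norm resolvent sense.
\item[(ii)] If $\mathbf{c}$ is only measurable and $\kappa\geq2-d/2$, then the conclusions of Theorem \ref{T:main} hold.
\end{enumerate}
Both cases include the white noise magnetic field for $d=2,3$, where $\kappa=2-d/2$.
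\end{corollary}

\begin{proof}
Write $a_n=A_n-A_{n-1}=\sum_jf_j\,dx_j$. We have $|f|_n\leq C(\|f\|_\infty+r_n\|\nabla f\|_\infty)$ and
\[dx_j=r_n\big(\cos(2^nx_j)\,\partial\sin(2^nx_j)-\sin(2^nx_j)\,\partial\cos(2^nx_j)\big),\]
so that $|dx_j|_n\leq Cr_n$. The $f_j$ are Gaussian trigonometric polynomials of degree at most $2^n$ and variance at most $Cr_n^{2\kappa-2}$. The usual bound for their suprema gives $\bE|a_n|_n\leq C\sqrt{n+1}\,r_n^\kappa$. Next, $\|f_j(h)\|_2\leq Cr_n^{d/2+\kappa-1}\|h\|_{\ell^2}$. By the Sobolev inequality on the balls $B(x,2r_n)$ and Bernstein's inequality,
\[\sum_x|\chi_{n,x}f_j(h)|_n^2\leq Cr_n^{-d}\|f_j(h)\|_2^2\leq Cr_n^{2\kappa-2}\|h\|_{\ell^2}^2.\]
So $(a_n)_n$ has order $\kappa'$ for every $\kappa'<\kappa$ and every choice of $\gamma$. In both cases we can choose $\kappa'$ and $\gamma<\min(\kappa',\gamma_0)$ with $\kappa'+\gamma>2-d/2$. In case (i) the $V_N$ are translation invariant.
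\end{proof}

Now let $X\subset\mathbb{R}^2$ be as in Examples \ref{Ex:spaces} (ii). Let $\Phi(x,y,z)$ be the flux of a planar white noise through the oriented triangle with vertices $x,y,z$. Then $\vartheta(x,y)=\Phi(0,x,y)$ is antisymmetric and $\vartheta(x,y)+\vartheta(y,z)+\vartheta(z,x)=\Phi(x,y,z)$. Thus $\vartheta$ is the phase of the Peierls substitution for this field. Its interpolation at level $N$ is the $1$-form
\[w_N=\sum_{x,y\in X_N}\vartheta(x,y)\,\chi_{N,x}\,\partial\chi_{N,y}.\]

\begin{corollary}\label{C:fractal}
On the Sierpinski gasket and carpet there are real random gauge functions $U_N\in\cM$ such that the conclusions of Theorem \ref{T:main} hold for $A_N=w_N-\partial U_N$.
\end{corollary}

\begin{proof}
Let $x,y$ run through $X_{n-1}$ and $x',y'$ through $X_n$, and omit the levels from the notation. Put $u_n=\sum\vartheta(x,x')\chi_x\chi_{x'}$, $a_0=w_0$, $a_n=w_n-w_{n-1}-\partial u_n$ and $U_N=u_1+\dots+u_N$. Since both partitions sum to one,
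\[a_n=\sum_{x,x'}\chi_x\chi_{x'}\Big(\sum_{y'}\Phi(x,x',y')\,\partial\chi_{y'}+\sum_y\Phi(x,x',y)\,\partial\chi_y\Big).\]
Only triangles of diameter at most $Cr_n$ contribute, and they have bounded overlap. The flux of $h\in L^2(\mathbb{R}^2)$ through such a triangle $T$ is at most $Cr_n\|h\|_{L^2(T)}$. This gives the second bound in (\ref{E:G}) with $\kappa=1$.

The terms $\Phi_jf_j\partial g_j$ of the sum fall into boundedly many classes with well separated supports. The sum over one class equals $(\sum\Phi_jf_j)\,\partial(\sum g_j)$. Hence $|a_n|_n\leq C\max_j|\Phi_j|$ and $\bE|a_n|_n\leq C\sqrt{n+1}\,r_n$. Take $\gamma$ close to $\beta-\alpha$ and $\kappa\in(\gamma,1)$ close to $1$. Then $\kappa+\gamma>\beta-\alpha/2$, because $\alpha<2$.
\end{proof}

\section{A resolvent estimate}\label{S:Res}

For a bounded conjugate linear functional $S$ on $\cF$ put
\[[S]_n=\sup\big\{2^{(m-n)\gamma}c_m^{-1}|S(g)|:\ m\geq n,\ x\in X,\ \supp g\subset B(x,r_m),\ \|g\|_m\leq1\big\}.\]
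The next lemma is proved by Campanato's method, see \cite{Gi83}.

\begin{lemma}\label{L:res}
Suppose that $[S]_n<\infty$ and that $u\in\cF$ satisfies $\cE(u,g)+\lambda_n\int u\bar g\,d\mu=S(g)$ for all $g\in\cF$. Then $u\in\cM$ and $|u|_n\leq C[S]_n$.
\end{lemma}

\begin{proof}
Assume $[S]_n=1$. For a cutoff function $\chi$ we have
\begin{equation}\label{E:IMS}
\cE(\chi u)=\re\cE(u,\chi^2u)+\int|u|^2d\Gamma(\chi).
\end{equation}
Let $\chi$ belong to $B=B(x,r_{n-j})$. A partition of unity gives $|S(\chi^2u)|\leq C_jc_n\|\chi u\|_n$. By (\ref{E:IMS}) and Lemma \ref{L:mult},
\[\|\chi u\|_n^2\leq C_jc_n\|\chi u\|_n+C4^{-j\gamma}\|u\|_{n,B^*}^2.\]
The number of balls of radius $r_{n-j}$ needed to cover $B^*$ does not depend on $j$. Take the supremum over $x$ and fix $j$ large, increasing $n_0$ accordingly. The last term is absorbed, and
\begin{equation}\label{E:uloc}
\|u\|_{n,B(x,r_n)}\leq Cc_n,\qquad x\in X.
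\end{equation}

For $m\geq n$ put $t_m=2^{(m-n)\gamma}c_m^{-1}\sup_x\Gamma(u)(B(x,r_m))^{1/2}$ and $T_m=\max_{n\leq k\leq m}t_k$. Let $B=B(x,r_m)$. By (\ref{E:uloc}), (\ref{E:tele}) and (P), the mean of $|u|^2$ over $B$ is at most $C(1+T_m)^2$. For $w\in\cF_B$ we have $\|w\|_m^2\leq C\cE(w)$, by (P) on a concentric ball of at least twice the measure. So there is $w\in\cF_B$ such that $u-w$ is harmonic in $B$. Since $\cE(w)=S(w)-\lambda_n\int u\bar w\,d\mu$,
\[\cE(w)^{1/2}\leq Cc_m\big(2^{-(m-n)\gamma}+2^{-(m-n)\beta}(1+T_m)\big).\]
Apply (\ref{E:IMS}) to $u-w$ minus a constant and use (C) and (H). For large $j$ this gives
\[c_{m+j}^{-1}\,\Gamma(u-w)(B(x,r_{m+j}))^{1/2}\leq C2^{-j\gamma_0}c_m^{-1}\,\Gamma(u-w)(B)^{1/2}.\]
As $\gamma<\gamma_0$, we can fix $j$ such that
\[t_{m+j}\leq\tfrac14t_m+C+C2^{-(m-n)(\beta-\gamma)}T_m.\]
The last coefficient is below $\frac14$ once $m-n$ exceeds a constant, and (\ref{E:uloc}) controls any bounded number of initial levels. Hence $\sup_mt_m\leq C$. By (\ref{E:tele}) and (\ref{E:uloc}), $u$ has a continuous version and $\|u\|_\infty\leq C$.
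\end{proof}

\section{Currents and complex gauge transformations}\label{S:States}

For $b\in\cA$ we consider the weak norms
\[\|b\|_{(m)}=\sup\{|(b,w\partial u)|:\ \|w\|_m\leq1,\ \cE(u)\leq1\}.\]
Clearly $\|b\|_{(m)}\leq C\|b\|_{(m+1)}$. For $m\geq n$ and real $\varphi\in\cM$, Lemma \ref{L:mult} gives
\begin{equation}\label{E:weak}
\|\varphi b\|_{(m)}\leq C|\varphi|_n\|b\|_{(m)}\quad\text{and}\quad\|\varphi b\|_{(m)}\leq C2^{-(m-n)\gamma}\|\varphi\|_\infty|b|_n.
\end{equation}
If $w$ is supported in a ball $B$ of radius comparable to $r_m$, then
\begin{equation}\label{E:local}
|(b,wa)|\leq C2^{-(m-n)\gamma}c_m\|b\|_{(m)}|a|_n\|w\|_m,\qquad a\in\cA.
\end{equation}
To see this let $a=f\partial g$, and let $\chi$ be a cutoff function equal to one near $\overline B$. By locality we may replace $g$ by $\chi\cdot(g-g_B)$. This function has energy at most $C4^{-(m-n)\gamma}c_m^2|g|_n^2$.

\begin{definition}\label{D:state}
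A \emph{state} is a triple $s=(p,b,q)$ with $p\in\cM$ real, $b\in\cA$ and $q\in\cM$, such that
\begin{equation}\label{E:div}
(b,\partial w)=\int_Xw\,\im q\,d\mu,\qquad w\in\cF.
\end{equation}
We call $\rho=1+p$ its weight, $b$ its current and $q$ its potential. For $a\in\cA$ and $f,g\in\cF$ we put
\begin{equation}\label{E:Q}
\begin{split}
\cQ_s^a(f,g)={}&(\rho\partial f,\partial\bar g)-2i(b,\bar g\partial f)+\int_Xqf\bar g\,d\mu\\
&+i(\rho a,f\partial\bar g-\bar g\partial f)+(\rho a+2b,f\bar ga).
\end{split}
\end{equation}
\end{definition}

Scalar factors may be moved from one entry of $(\cdot,\cdot)$ to the other, so all terms make sense by Lemma \ref{L:mult}. Condition (\ref{E:div}) says exactly that $\cQ_s^0$ is conjugate symmetric. Note that $\cQ_0^a=\cE^{a,0}$. The states form a real vector space. Given a small number $\eta\in(0,1)$, we use the norms
\[\|s\|_n=\max\Big\{\|p\|_\infty,\ \sup_{m\geq n}2^{(m-n)\gamma}\|b\|_{(m)},\ (\eta\lambda_n)^{-1}\|q\|_\infty\Big\}.\]
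We have $\|s\|_n\leq C\|s\|_{n+1}$. Constants $C$ never depend on $\eta$, or on the integer $\ell$ that appears below. Constants $C_*$ may depend on both.

After inserting $\rho=1+p$, the form $\cQ_s^a-\cE$ is a finite sum of terms $T$, each multilinear in some of the entries $p,b,q,a$. Let $P$ be the product of the norms of the entries of $T$, where we count $\|s\|_n$ for each of $p,b,q$ and $|a|_n$ for each $a$.

\begin{lemma}\label{L:forms}
Each term satisfies $[T(u,\cdot)]_n\leq CP|u|_n$ for $u\in\cM$. Each term other than $(p\partial f,\partial\bar g)$ satisfies
\[|T(f,g)|\leq C2^{-(m-n)\gamma}P\|f\|_m\|g\|_m,\qquad m\geq n.\]
\end{lemma}

\begin{proof}
Let $g$ be supported in $B(x,r_m)$ with $\|g\|_m\leq1$. Then $\|g\|_{L^1}\leq Cc_m/\lambda_m$, which settles the term containing $q$. The terms containing $b$ are covered by (\ref{E:local}) and Lemma \ref{L:mult}. In the others apply the Cauchy-Schwarz inequality on $B(x,r_m)$. The factor $\partial u$ or $ua$ is estimated by (\ref{E:Mnorm}) or (\ref{E:Morrey}), and the factor $\partial\bar g$ or $\bar ga$ by Lemma \ref{L:mult}. This proves the first claim.

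The second follows directly from Lemma \ref{L:mult} and the definitions, except for the term $(b,f\bar ga)$. For $a=f_1\partial g_1$ write
\[f\bar ga=ff_1\,\partial(g_1\bar g)-ff_1g_1\,\partial\bar g.\]
This shows that $|(b,f\bar ga)|\leq C\|b\|_{(m)}|a|_n\|f\|_m\|g\|_m$.
\end{proof}

The next lemma absorbs one level of the magnetic potential into the state.

\begin{lemma}\label{L:step}
Let $\eta$ be small, $\|s\|_{n+1}\leq\eta$ and $|a|_n\leq\eta$. There is a unique $\phi\in\cM$ with
\begin{equation}\label{E:phi}
\cQ_s^a(\phi,g)+\lambda_n\int_X\rho(\phi-1)\bar g\,d\mu=0,\qquad g\in\cF.
\end{equation}
It depends smoothly on $(s,a)$, and $|\phi-1|_n\leq C\eta\leq\frac12$. The formulas
\begin{equation}\label{E:hat}
\hat\rho=\rho|\phi|^2,\qquad\hat b=|\phi|^2(b+\rho a)+\rho\im(\bar\phi\,\partial\phi),\qquad\hat q=\lambda_n\hat\rho\,(\phi^{-1}-1)
\end{equation}
define a state $\hat s$, and
\begin{equation}\label{E:conj}
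\cQ_s^{a+\omega}(\phi f,\phi g)=\cQ_{\hat s}^{\omega}(f,g),\qquad\omega\in\cA,\quad f,g\in\cF.
\end{equation}
If $(s',a')$ is a second such pair and $e=\eta\|s-s'\|_{n+1}+|a-a'|_n$, then $|\phi-\phi'|_n\leq Ce$, $\|\hat s-\hat s'\|_n\leq C_*e$, and
\begin{equation}\label{E:fine}
\max\Big\{\|\hat p-\hat p'\|_\infty,\ \sup_{m>n}2^{(m-n)\gamma}\|\hat b-\hat b'\|_{(m)}\Big\}\leq2^\gamma\|s-s'\|_{n+1}+C_0e,
\end{equation}
with $C_0$ independent of $\eta$.
\end{lemma}

\begin{proof}
For $u=\phi-1$ equation (\ref{E:phi}) reads
\[\cE(u,g)+\lambda_n\int u\bar g\,d\mu=-\cQ_s^a(1,g)-(\cQ_s^a-\cE)(u,g)-\lambda_n\int pu\bar g\,d\mu.\]
By Lemmas \ref{L:res} and \ref{L:forms} this is an equation $u=u_0+Wu$ in $(\cM,|\cdot|_n)$. The operator $W$ satisfies $\|W\|\leq C\eta$ and $\|W-W'\|\leq C(\|s-s'\|_{n+1}+|a-a'|_n)$. Every term of $\cQ_s^a(1,\cdot)$ contains $q$ or $a$, and $\lambda_n^{-1}\|q-q'\|_\infty\leq C\eta\|s-s'\|_{n+1}$. Hence $|u_0|_n\leq C\eta$ and $|u_0-u_0'|_n\leq Ce$. The Neumann series gives all claims about $\phi$.

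By the Leibniz rule, for $f,g\in\cF\cap C(X)$,
\[\cQ_s^a(\phi f,\phi g)=(\hat\rho\,\partial f,\partial\bar g)-2i(\hat b,\bar g\partial f)+\cQ_s^a(\phi,\phi\bar fg).\]
By (\ref{E:phi}) the last term equals $\int\hat qf\bar g\,d\mu$. This is (\ref{E:conj}) for $\omega=0$. Since the left hand side is conjugate symmetric, $\hat s$ is a state. Moreover,
\[(\cQ_s^{a+\omega}-\cQ_s^a)(f,g)=i(\rho\omega,f\partial\bar g-\bar g\partial f)+(\rho\omega+2b+2\rho a,f\bar g\omega).\]
Inserting $\phi f$ and $\phi g$ turns this into $(\cQ_{\hat s}^\omega-\cQ_{\hat s}^0)(f,g)$. So (\ref{E:conj}) holds by density.

Finally, $\hat p=p+\rho(|\phi|^2-1)$ and $\hat b=b+(|\phi|^2-1)b+\rho J$, where $J=|\phi|^2a+\im(\bar\phi\,\partial\phi)$. We have $|J|_n\leq C\eta$ and $|J-J'|_n\leq Ce$. Now (\ref{E:weak}) gives (\ref{E:fine}). The bound for $\|\hat s-\hat s'\|_n$ follows from (\ref{E:fine}) and (\ref{E:hat}).
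\end{proof}

Estimate (\ref{E:fine}) says nothing about the level $m=n$. There the current is controlled by its finer levels and finitely many numbers.

\begin{lemma}\label{L:test}
Let $(p,b,q)$ be a state, $\ell\geq1$ and $m=n+\ell$. Then
\[\|b\|_{(n)}\leq C\|b\|_{(m)}+C\lambda_n^{-1}\|q\|_\infty+C_*\,c_n^{-2}\max_{x,y\in X_m}|(b,\chi_{m,x}\partial\chi_{m,y})|.\]
\end{lemma}

\begin{proof}
Let $\|w\|_n\leq1$ and $\cE(u)\leq1$, and put $w_1=I_mw$ and $u_1=I_mu$. By (\ref{E:div}),
\[(b,w\partial u)=(b,(w-w_1)\partial u)-(b,(u-u_1)\partial w_1)+\int w_1(u-u_1)\im q\,d\mu+(b,w_1\partial u_1).\]
By (\ref{E:interp}) the first two terms are bounded by $C\|b\|_{(m)}$ and the third by $C\lambda_n^{-1}\|q\|_\infty$. Since $\sum_y\partial\chi_{m,y}=0$, the last equals $\sum_{x\sim y}w_x(u_y-u_x)(b,\chi_{m,x}\partial\chi_{m,y})$. Again by (\ref{E:interp}),
\[\sum_{x\sim y}|w_x||u_y-u_x|\leq Cr_m^{-\alpha/2}\lambda_n^{-1/2}c_m^{-1}\leq C_*c_n^{-2}.\qedhere\]
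\end{proof}

\section{Counterterms and dependence on the noise}\label{S:Counter}

From now on the hypotheses of Theorem \ref{T:main} are in force. They imply $\kappa>(\beta-\alpha)/2$. We fix $\tau\in(\gamma,\kappa)$ and then $\sigma\in(0,\tau]$ such that
\begin{equation}\label{E:sigma}
\tau+3\sigma\leq\kappa,\qquad\sigma\leq\kappa+\frac{\alpha-\beta}2,\qquad\sigma\leq\kappa+\gamma+\frac\alpha2-\beta.
\end{equation}
Next we fix $\eta$ so small that Lemma \ref{L:step} applies and
\begin{equation}\label{E:eta}
2^{\gamma-\tau}+C_0\eta<1.
\end{equation}
The integer $\ell$ will be chosen last.

Given $N$, we define random states $s_n=(p_n,b_n,q_n)$, $n_0\leq n\leq N$, downwards from $s_{N+1}=0$. To make the recursion meaningful for every $\xi$, we truncate:
\[\tilde s_{n+1}=\min\{1,\eta/\|s_{n+1}\|_{n+1}\}\,s_{n+1},\qquad\tilde a_n=\mathbf{1}_{\{|a_n|_n\leq\eta\}}\,a_n.\]
The first of these maps is $2$-Lipschitz. Let $\phi_n$ and $\hat s_n=(p_n,b_n,\hat q_n)$ be given by Lemma \ref{L:step} for the pair $(\tilde s_{n+1},\tilde a_n)$, and put
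\begin{equation}\label{E:counter}
v_n=\lambda_n(1-\bE\phi_n^{-1}),\qquad y_n=\phi_n^{-1}-\bE\phi_n^{-1},\qquad q_n=\hat q_n+\rho_nv_n=\lambda_n\rho_ny_n.
\end{equation}
By induction, replacing $\xi$ by $-\xi$ turns $\phi_n$ into $\bar\phi_n$ and $(p_n,b_n,q_n)$ into $(p_n,-b_n,\bar q_n)$. Therefore $v_n\in\cM$ is real, $s_n$ is a state, and $b_n$ is an odd function of $\xi$. We always have $\|s_n\|_n\leq C_*$. The counterterm is
\[V_N=v_{n_0}+\dots+v_N.\]
Note that $s_n$, $\phi_n$ and $v_n$ depend on $N$. The recursion does not use the partitions of unity, so it commutes with the isometries that preserve $\mu$ and $\cE$. This proves the last statement of Theorem \ref{T:main}.

Put $\psi_n=\phi_n\cdots\phi_N$ and $\psi_{N+1}=1$. Suppose that no truncation takes effect in the steps $N,\dots,n$. Then (\ref{E:hat}) and (\ref{E:conj}) give, by induction,
\begin{equation}\label{E:explicit}
\rho_n=|\psi_n|^2,\qquad b_n=\rho_n\big(a_n+\dots+a_N+\im(\psi_n^{-1}\partial\psi_n)\big)
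\end{equation}
and
\begin{equation}\label{E:total}
\cE^{\omega+a_n+\dots+a_N,\;v_n+\dots+v_N}(\psi_nf,\psi_ng)=\cQ_{s_n}^\omega(f,g),\qquad\omega\in\cA.
\end{equation}

We compare this recursion with the one for a second potential $(a_n')_n$, whose objects carry a prime. Two cases are treated together.
\begin{itemize}
\item[] \emph{Case 1.} All $a_n'$ vanish, so that $s_n'=0$. We put $\theta=1$.
\item[] \emph{Case 2.} We have $a_n'=a_n$ for $n<N$ and $a_N'=0$, so that the primed objects are those for the cutoff $N-1$. We put $\theta=r_N^\sigma$.
\end{itemize}
Let $d_n=\|s_n-s_n'\|_n$. Only finitely many coordinates of $\xi$ are involved, and we regard $\xi$ as a point of a Euclidean space. Let $G$ be the set where $|a_m|_m\leq r_m^{\tau+2\sigma}$ for $\sqrt N\leq m\leq N$. In Case 2 we also require $\|s_m\|_m\leq r_m^\tau$ and $\|s_m'\|_m\leq r_m^\tau$ for these $m$. Put $G_{N+1}=G$ and
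\[G_n=G_{n+1}\cap\{d_n\leq\theta r_n^\tau\},\qquad\sqrt N\leq n\leq N.\]
The \emph{observables of level $n$} are the functions of $\xi$ given by
\[F=(\phi_n^{-1})_{B(x,r_{n+\ell})}\quad\text{and}\quad F=c_n^{-2}(b_n,\chi_{n+\ell,x}\,\partial\chi_{n+\ell,y}),\qquad x,y\in X_{n+\ell}.\]
They are bounded by $C_*$, and those of the second kind have mean zero. Below, $o(1)$ denotes quantities that tend to zero as $N\to\infty$, uniformly for levels between $\sqrt N$ and $N$.

\begin{lemma}\label{L:sens}
Let $N$ be large and $\sqrt N\leq n\leq N$. For every observable of level $n$ the function $F-F'$ is smooth near $G_{n+1}$, and $|\nabla(F-F')|\leq C_*\theta r_n^{\kappa-\sigma}$ on $G_{n+1}$.
\end{lemma}

\begin{proof}
Near $G_{n+1}$ no truncation takes effect in the steps $N,\dots,n$, which gives the smoothness. Let $n\leq m\leq N$. On $G_{n+1}$, Lemma \ref{L:step} yields
\begin{equation}\label{E:small}
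\|\hat s_m\|_m+|\phi_m-1|_m=o(1),\qquad\|\hat s_m-\hat s_m'\|_m+|\phi_m-\phi_m'|_m\leq C_*\theta,
\end{equation}
and the first bound also holds for the primed objects.

A dot denotes the derivative in the direction of a unit vector $h$. Put $\zeta_m=\dot\psi_m/\psi_m$ and $\omega_m=a_m(h)+\dots+a_N(h)$. By (\ref{E:total}), equation (\ref{E:phi}) is equivalent to
\[\cE^{a_m+\dots+a_N,\;v_{m+1}+\dots+v_N}(\psi_m,w)+\lambda_m\int(\psi_m-\psi_{m+1})\bar w\,d\mu=0,\qquad w\in\cF.\]
The counterterms do not depend on $\xi$. We differentiate, insert $w=\psi_mg$, and obtain
\begin{equation}\label{E:zeta}
\cQ_{\hat s_m}^0(\zeta_m,g)+\lambda_m\int\rho_m\zeta_m\bar g\,d\mu=\lambda_m\int\rho_m\phi_m^{-1}\zeta_{m+1}\bar g\,d\mu-S_m(g),
\end{equation}
where
\[S_m(g)=i(\rho_m\omega_m,\partial\bar g)+2(b_m,\bar g\omega_m).\]

Let $\|S_m\|$ be the norm dual to $\|\cdot\|_m$. We estimate the contribution of a level $k\geq m$. By (\ref{E:G}), (\ref{E:Morrey}) and (\ref{E:sigma}),
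\begin{equation}\label{E:source1}
\|a_k(h)\|_\cH\leq Cc_kr_k^\kappa\leq C2^{-(k-m)\sigma}c_mr_m^\kappa.
\end{equation}
Let $\tilde\chi_x$ be the cutoff function of $B(x,2r_k)$. Apply (\ref{E:local}), with both levels equal to $k$, to $w=\tilde\chi_x\bar g$ and $a=\chi_{k,x}a_k(h)$, and sum over $x\in X_k$. Lemma \ref{L:mult} gives $\sum_x\|\tilde\chi_xg\|_k^2\leq C\|g\|_k^2$. Hence for any state $s=(p,b,q)$,
\begin{equation}\label{E:source2}
\begin{split}
|(b,\bar g\,a_k(h))|&\leq C\|b\|_{(k)}c_kr_k^\kappa\|g\|_k\\
&\leq C2^{-(k-m)(\kappa+\gamma+\alpha/2-\beta)}c_mr_m^\kappa\|s\|_m\|g\|_m.
\end{split}
\end{equation}
The exponent is at least $\sigma$. This is where the condition on $\kappa+\gamma$ is needed. Summing over $k$ we find $\|S_m\|\leq Cc_mr_m^\kappa$.

Now take $g=\zeta_m$ in (\ref{E:zeta}). By (\ref{E:small}) and Lemma \ref{L:forms} the left hand side is $(1+o(1))\|\zeta_m\|_m^2$. We have $\lambda_m^{1/2}\|\zeta_{m+1}\|_2\leq2^{-\beta/2}\|\zeta_{m+1}\|_{m+1}$. So $z_m=c_m^{-1}\|\zeta_m\|_m$ satisfies
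\begin{equation}\label{E:z}
z_m\leq(1+o(1))\big(2^{-\alpha/2}z_{m+1}+c_m^{-1}\|S_m\|\big)\leq z_{m+1}+2c_m^{-1}\|S_m\|.
\end{equation}
Since $z_{N+1}=0$, we get $z_m\leq Cr_m^\kappa$. The same holds for $z_m'$.

The differences $\zeta_m-\zeta_m'$ satisfy (\ref{E:zeta}) with another functional in place of $S_m$. In Case 2 it consists of two parts. The first comes from the change of the coefficients $\hat s_m$ and $\phi_m$. Its norm is at most $C_*\theta c_mr_m^\kappa$, by (\ref{E:small}), Lemma \ref{L:forms}, (\ref{E:source1}), (\ref{E:source2}) and the bounds for $z_m'$ and $z_{m+1}'$. The second is the contribution of $a_N(h)$. Its norm is at most $C2^{-(N-m)\sigma}c_mr_m^\kappa=C\theta c_mr_m^{\kappa-\sigma}$. So the argument for (\ref{E:z}) gives
\begin{equation}\label{E:zdiff}
\|\zeta_m-\zeta_m'\|_m\leq C_*\theta c_mr_m^{\kappa-\sigma}.
\end{equation}
In Case 1 this is already contained in the bound for $z_m$.

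The derivative of $\phi_n^{-1}$ is $\phi_n^{-1}(\zeta_{n+1}-\zeta_n)$, and (\ref{E:explicit}) gives
\[\dot b_n=2(\re\zeta_n)\,b_n+\rho_n(\omega_n+\partial\im\zeta_n).\]
For $\zeta\in\cF$, the mean of $|\zeta|$ over a ball of radius $r_{n+\ell}$ is at most $C_*c_n^{-1}\|\zeta\|_n$. For $\nu=\chi_{n+\ell,x}\partial\chi_{n+\ell,y}$ we have $\|\nu\|_\cH\leq C_*c_n$ and $|(\zeta b,\nu)|\leq C_*c_n\|b\|_{(n)}\|\zeta\|_n$. Subtract the primed formulas and use (\ref{E:small}), (\ref{E:source1}), (\ref{E:zdiff}) and the bounds for $z_n'$ and $z_{n+1}'$. This gives $|\dot F-\dot F'|\leq C_*\theta r_n^{\kappa-\sigma}$.
\end{proof}

\section{Concentration and comparison of cutoffs}\label{S:Conc}

The gradient bound of Lemma \ref{L:sens} holds only on a set that need not be convex. We deal with this by a variant of the rotation argument of Maurey and Pisier, \cite{Pi86}. Let $\xi^*$ be an independent copy of $\xi$ and $\xi(t)=\xi\cos t+\xi^*\sin t$. For a Borel set $D$ put
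\[\pi(D)=\bP(\xi(t)\notin D\text{ for some }t).\]
Then $\bP(\xi\notin D)\leq\pi(D)$ and $\pi(D_1\cap D_2)\leq\pi(D_1)+\pi(D_2)$.

\begin{lemma}\label{L:conc}
Let $F$ be a Borel function with $|F|\leq M$. Suppose that $F$ is $C^1$ near $D$ and $|\nabla F|\leq\Lambda$ on $D$. Then for $0<\varepsilon\leq M$, with absolute constants $C$ and $c>0$,
\[\pi(\{|F-\bE F|\leq\varepsilon\})\leq\frac{CM}{\varepsilon}\big(\pi(D)+e^{-c\varepsilon^2/\Lambda^2}\big).\]
\end{lemma}

\begin{proof}
For each $t$ the vectors $\xi(t)$ and $\frac{d}{dt}\xi(t)$ are independent and standard Gaussian. By Jensen's inequality,
\[Z=\int_0^{2\pi}\mathbf{1}_D(\xi(t))\,\Big|\nabla F(\xi(t))\cdot\frac{d}{dt}\xi(t)\Big|\,dt\]
satisfies $\bE e^{cZ^2/\Lambda^2}\leq2$. Let $\mathcal{B}$ be the event that the curve leaves $D$ or $Z>\varepsilon/4$. With a smaller $c$ we have $\bP(\mathcal{B})\leq\pi(D)+2e^{-c\varepsilon^2/\Lambda^2}$.

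Outside $\mathcal{B}$ the function $F$ oscillates by at most $\varepsilon/4$ along the curve, which passes through $\xi$ and $\xi^*$. Averaging over $\xi^*$ gives $|F(\xi)-\bE F|\leq\varepsilon/4+2M\bP(\mathcal{B}\,|\,\xi)$. By Markov's inequality the last summand exceeds $\varepsilon/4$ with probability at most $8M\bP(\mathcal{B})/\varepsilon$. If neither this nor $\mathcal{B}$ occurs, then $|F-\bE F|\leq\varepsilon$ on the whole curve.
\end{proof}

\begin{lemma}\label{L:good}
In both cases there is $c>0$ such that $\pi(G_n)\leq\exp(-c4^{\sigma\sqrt N})$ for all large $N$ and $\sqrt N\leq n\leq N$.
\end{lemma}

\begin{proof}
Write $\delta_N=\exp(-c4^{\sigma\sqrt N})$, where $c$ may be decreased finitely many times. Along the curve, $|a_m|_m\leq|a_m(\xi)|_m+|a_m(\xi^*)|_m$. So (\ref{E:G}) and Fernique's inequality give $\pi(G)\leq\delta_N$ in Case 1. In Case 2 the same bound follows from the lemma in Case 1, applied to $(a_n)_n$ and to $(a_n')_n$. It now suffices to show that
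\begin{equation}\label{E:pirec}
\pi(G_n)\leq2^{C_*N}(\pi(G_{n+1})+\delta_N)\quad\text{whenever}\quad\pi(G_{n+1})\leq2^{-N^2},
\end{equation}
because $\delta_N$ decays faster than $2^{-C_*N^2}$ for every $C_*$.

Put $\varepsilon=\theta r_n^{\tau+\sigma}$. Let $D$ be the subset of $G_{n+1}$ on which $|F-F'-\bE(F-F')|\leq\varepsilon$ for all observables of level $n$. There are at most $C_*2^{2\alpha N}$ of them. By Lemmas \ref{L:sens} and \ref{L:conc} and (\ref{E:sigma}), $\pi(D)$ obeys the bound in (\ref{E:pirec}). We show that $D\subset G_n$.

Let $e_n=\eta d_{n+1}+|\tilde a_n-\tilde a_n'|_n$. On $D$ we have $d_{n+1}\leq2^{-\tau}\theta r_n^\tau$ and $|a_n-a_n'|_n\leq\varepsilon$. Hence $e_n\leq(\eta+o(1))\theta r_n^\tau$. By (\ref{E:fine}) and (\ref{E:eta}), for large $N$,
\begin{equation}\label{E:part1}
\max\Big\{\|p_n-p_n'\|_\infty,\ \sup_{m>n}2^{(m-n)\gamma}\|b_n-b_n'\|_{(m)}\Big\}\leq\big(2^{\gamma-\tau}+C_0\eta+o(1)\big)\theta r_n^\tau\leq\theta r_n^\tau.
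\end{equation}

We turn to the potentials. Since $d_{n+1}\leq C_*$ everywhere and $\pi(G_{n+1})\leq2^{-N^2}$, we also have $\bE e_n\leq C\theta r_n^\tau$. Lemma \ref{L:step} therefore gives $|y_n-y_n'|_n\leq C(e_n+\bE e_n)\leq C\theta r_n^\tau$ on $D$. The balls $B(x,r_{n+\ell})$, $x\in X_{n+\ell}$, cover $X$, and the means of $y_n-y_n'$ over them have modulus at most $\varepsilon$. By Lemma \ref{L:mult},
\[\|y_n-y_n'\|_\infty\leq\big(C2^{-\ell\gamma}+o(1)\big)\theta r_n^\tau.\]
Moreover, $\|y_n'\|_\infty\leq C\lambda_n^{-1}\|q_n'\|_\infty=o(1)$ on $G$. So (\ref{E:counter}) and (\ref{E:part1}) yield
\begin{equation}\label{E:part2}
\lambda_n^{-1}\|q_n-q_n'\|_\infty\leq\big(C2^{-\ell\gamma}+o(1)\big)\theta r_n^\tau.
\end{equation}

Finally we apply Lemma \ref{L:test} to the state $s_n-s_n'$. The observables of the second kind have mean zero. Using (\ref{E:part1}) with $m=n+\ell$ and (\ref{E:part2}), we get
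\begin{equation}\label{E:part3}
\|b_n-b_n'\|_{(n)}\leq\big(C2^{-\ell\gamma}+o(1)\big)\theta r_n^\tau+C_*\varepsilon=\big(C2^{-\ell\gamma}+o(1)\big)\theta r_n^\tau.
\end{equation}
Fix $\ell$ such that $C2^{-\ell\gamma}<\eta$ in (\ref{E:part2}) and (\ref{E:part3}). For large $N$ the three estimates give $d_n\leq\theta r_n^\tau$ on $D$.
\end{proof}

We now display the cutoff as a superscript, with the conventions $s_n^{n-1}=0$, $\phi_n^{n-1}=1$ and $v_n^{n-1}=0$. Put
\[\Delta_n^N=\|s_n^N-s_n^{N-1}\|_n+|\phi_n^N-\phi_n^{N-1}|_n+\lambda_n^{-1}\|v_n^N-v_n^{N-1}\|_\infty.\]

\begin{corollary}\label{C:Cauchy}
We have $\bE\Delta_n^N\leq C_*r_N^{\sigma/2}$ for all $n_0\leq n\leq N$.
\end{corollary}

\begin{proof}
Since $\Delta_n^N\leq C_*$, we may assume that $N$ is large. We are in Case 2. For $n\geq\sqrt N$, Lemma \ref{L:good} gives $\bE d_n\leq2r_N^\sigma$. For every $n$, Lemma \ref{L:step} and (\ref{E:counter}) give
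\[\bE d_n\leq\bE\Delta_n^N\leq C_*\big(\bE d_{n+1}+\bE|\tilde a_n-\tilde a_n'|_n\big).\]
The last expectation vanishes for $n<N$ and is at most $Cr_N^\kappa$ for $n=N$. Using this inequality at most $\sqrt N+1$ times we obtain $\bE\Delta_n^N\leq C_*^{\sqrt N+2}r_N^\sigma$, which implies the claim.
\end{proof}

\section{Convergence and form domains}\label{S:Conv}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Corollary \ref{C:Cauchy} and (\ref{E:G}) the random variable
\[Z=\sum_{N\geq n_0}r_N^{-\sigma/4}\Big(|a_N|_N+\sum_{n=n_0}^N\Delta_n^N\Big)\]
has finite expectation. Fix $\xi$ with $Z<\infty$. The rest of the proof is deterministic. For each $n$ the sequences $(s_n^N)_N$, $(\phi_n^N)_N$ and $(v_n^N)_N$ are Cauchy, and summing from $N=n$ gives
\begin{equation}\label{E:unif}
|a_n|_n+\|s_n^N\|_n+|\phi_n^N-1|_n\leq CZr_n^{\sigma/4},\qquad N\geq n.
\end{equation}
Let $0<\varepsilon\leq\min(\eta,\frac14)$, and choose $k$ such that the right hand side is below $\varepsilon$ for $n\geq k$. Then no truncation takes effect in the steps $N,\dots,k$, for any $N$. The functions $\psi^N:=\psi_k^N$ are invertible in $\cM$, so multiplication by $\psi^N$ maps $\cF$ onto itself. By (\ref{E:unif}) they converge uniformly to a continuous function $\psi$, and $1-\varepsilon\leq|\psi|^2\leq1+\varepsilon$ by (\ref{E:explicit}).

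Let $a\in\cA$ and $\omega=a+A_{k-1}$. By (\ref{E:total}),
\[\mathcal{T}_N(f,g):=\cE^{A_N+a,V_N}(\psi^Nf,\psi^Ng)=\cQ^\omega_{s_k^N}(f,g)+\sum_{n=n_0}^{k-1}\int_X|\psi^N|^2v_n^Nf\bar g\,d\mu.\]
By Lemma \ref{L:forms} the $\mathcal{T}_N$ converge in the norm of bounded forms on $\cF$ to a conjugate symmetric form $\mathcal{T}$. The same lemma, with $n=k$ and $m$ large, gives a constant $R$ independent of $N$ such that
\begin{equation}\label{E:coercive}
|\mathcal{T}_N(f)-\cE(f)|\leq2\varepsilon\,\cE(f)+R\|f\|_2^2,\qquad f\in\cF.
\end{equation}
This bound passes to $\mathcal{T}$. Hence $\psi f\mapsto\mathcal{T}(f)$ is a densely defined closed form with domain $\psi\cF$, and it is bounded below. Let $H$ be its operator.

For large $E$ the forms $\mathcal{T}_N(f)+E\|\psi^Nf\|_2^2$ are uniformly coercive on $\cF$. They define invertible operators $T_N:\cF\to\cF^*$ that converge in norm, and so do their inverses. Therefore
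\[(H^{A_N+a,V_N}+E)^{-1}=\psi^N\,T_N^{-1}\,\overline{\psi^N}\]
converges in operator norm on $L^2(X,\mu)$ to $(H+E)^{-1}$. Multiplication by $\psi^N$ also maps $\cF_U$ onto itself, so the same argument applies to $\cF_U$. This proves (i) and (iii).

Now let $a=0$. The operator $I_m$ has rank at most $Cr_m^{-\alpha}$, so (\ref{E:interp}) shows that $-L$ has discrete spectrum and $E_j(-L)\geq cj^{\beta/\alpha}$ for large $j$. By (\ref{E:coercive}) and the min-max principle,
\[\frac{1-2\varepsilon}{1+\varepsilon}E_j(-L)-2R\leq E_j(H^{A_N,V_N})\leq\frac{1+2\varepsilon}{1-\varepsilon}E_j(-L)+2R,\]
and the same holds for $H$. The operator $H$ does not depend on $\varepsilon$, so the ratio of the eigenvalues tends to one. The operators $e^{-tH^{A_N,V_N}/2}$ converge in operator norm, and by the lower bound their traces are bounded. Hence their squares converge in trace norm. This proves (ii).
\end{proof}

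\begin{remark}\label{R:final}\mbox{}
\begin{enumerate}
\item[(i)] The limit does not depend on the shape of the cutoff. Indeed, Corollary \ref{C:Cauchy} uses nothing about the last level $a_N$ except (\ref{E:G}). If we replace $A_N$ by $A_{N-1}+a_N^*$, where $(a_n^*)_n$ is any other Gaussian potential of order $\kappa$ built from $\xi$, then the corresponding counterterms lead almost surely to the same operator $H$. In Corollary \ref{C:torus} we may therefore use the Fourier multipliers $\varphi(2^{-N}k)$, for any bounded, real, even and compactly supported $\varphi$ that equals one near the origin.
\item[(ii)] The counterterms diverge as soon as the potential is not square integrable up to gauge. By (\ref{E:explicit}) the gauge transformed potential $A_N+\partial\im\log\psi^N$ is well defined, and $\cE^{A_N,0}(\psi^N)\geq\frac34\dist_\cH(A_N,\partial\cF)^2$. On the other hand, $\mathcal{T}_N(1)$ is bounded. So $\min V_N\to-\infty$ whenever this distance tends to infinity with positive probability. For white noise on the flat torus of dimension two or three it follows that $E_1(H^{A_N,0})\to+\infty$ almost surely.
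\end{enumerate}
\end{remark}

\end{document}
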